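\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PT}{\mathcal{P}(\T^d)}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}

\title{An elementary existence proof for continuity equations
with nonlinear diffusion and nonlocal drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Carlier and Laborde on the existence
of weak solutions to nonlinear diffusion equations (or systems) with a
nonlocal drift. The equation is replaced by an ODE on a grid. One energy
inequality bounds the discrete gradient of the pressure in $L^1$, and two
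pointwise inequalities turn this bound into strong convergence of the density
and of the pressure. The drift only has to be bounded and continuous with
respect to the density, and no upper bound on the growth of the pressure is
needed. The potential and nonpotential cases are therefore treated together.
\end{abstract}

\medskip

\textbf{MS Classification:} 35K55, 35K65, 35K40, 65M08.

\section{Introduction}

A population which diffuses, and which is carried by a velocity field that
depends on its whole distribution, is described by the equation
\[
\partial_t\rho=\dive(\rho\nabla E'(\rho))-\dive(\rho V[\rho]).
\]
The first term is $\Delta P(\rho)$, where $P(s)=sE'(s)-E(s)$ is the pressure
associated with the convex energy $E$. In general this equation is not a
Wasserstein gradient flow. Neither are the analogous systems for several
species, even when all the drifts are gradients.

\smallskip

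Carlier and Laborde \cite[Theorems 2.1 and 4.1]{cl} proved that, on the torus
and for regular potential drifts, every initial density of finite energy gives
rise to a weak solution. They use the semi-implicit version \cite{dff} of the
Jordan-Kinderlehrer-Otto scheme \cite{jko}. The difficulty is the passage to
the limit in $P(\rho)$, for which they combine the flow interchange technique
\cite{mms} with the compactness theorem of Rossi and Savar\'e \cite{rs} (see
\cite{dj} for a recent account of these methods). Laborde \cite{laborde}, and
then Carlier and Laborde \cite{split}, replaced flow interchange by an $L^1$
bound on $\nabla P(\rho)$, deduced from the optimality condition of the
minimization step. These proofs still rest on optimal transport and on
\cite{rs}. For nonpotential drifts, \cite[Section 5]{cl} contains a separate
argument, based on linear parabolic theory, Schauder's theorem, the Aubin-Lions
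lemma and convexity. It assumes a convex pressure and $H^1$ initial data.

\smallskip

Our purpose is to prove all the existence results of \cite{cl} with no deeper
tools than the theorems of Peano, Ascoli and Vitali. We are guided by the
following formal computation, in which $|V|\le K$ and $\rho$ has mass one:
\[
\frac{d}{dt}\int E(\rho)
=\int V\cdot\nabla P(\rho)-\int\frac{|\nabla P(\rho)|^2}{\rho}
\le K\|\nabla P(\rho)\|_{L^1}-\|\nabla P(\rho)\|_{L^1}^2 .
\]
It has an exact counterpart for an upwind discretization in space, and it is
the only a priori estimate that the main theorem requires.

\smallskip

The ingredients have a history. The $L^1$ bound on $\nabla P(\rho)$ is the one
exploited in \cite{laborde,split}. Upwinding is classical \cite{egh}, and
schemes which dissipate the energy of equations of this type were designed in
\cite{bcf,cch}. Related convergence results are those of Canc\`es and Guichard
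\cite{cg} for a given potential, of Bailo, Carrillo, Murakawa and Schmidtchen
\cite{bcms} for nonlocal potentials and bounded data in dimension one, and of
G\'omez-Castro \cite{gc} for saturating mobilities. The use of a mollifier to
combine regularity in space with weak regularity in time goes back to Kruzhkov
\cite{kr}; see \cite{moussa,acm} for nonlinear versions. What we contribute is
the observation that these ideas suffice for unbounded data, general pressures
and merely bounded drifts, together with the short compactness argument of
section \ref{sec-strong}.

\smallskip

Section \ref{sec-main} states the result and defines the scheme, and section
\ref{sec-proof} contains the whole proof. Systems are considered in section
\ref{sec-systems}. In section \ref{sec-nonpot} we recover the nonpotential
theorems of \cite{cl}, whose functional setting is slightly different. Section
\ref{sec-uniq} is a remark on uniqueness.

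\section{The main result and the upwind scheme}\label{sec-main}

Let $\T^d:=\R^d/\Z^d$ and $Q_T:=(0,T)\times\T^d$. We write $\PT$ for the set of
probability measures on $\T^d$ and $\D\subset L^1(\T^d)$ for the set of
probability densities. Integrals with no specified domain are over $\T^d$. We
consider the problem
\begin{equation}\label{pde}
\partial_t\rho=\Delta P(\rho)-\dive(\rho V[\rho]),\qquad \rho|_{t=0}=\rho_0,
\end{equation}
on $(0,+\infty)\times\T^d$. The energy $E$ is continuous on $\R_+$ and $C^2$ on
$(0,+\infty)$, with $E(0)=0$ and
\begin{equation}\label{hypE}
c_\eps:=\inf_{s\ge\eps}sE''(s)>0\quad\text{for every }\eps>0.
\end{equation}
For the drift we assume that, for some constant $K$,
\begin{equation}\label{hypV}
V:\D\to L^1(\T^d,\R^d)\text{ is continuous, and }
\|V[\rho]\|_{L^\infty}\le K\text{ for all }\rho\in\D,
\end{equation}
where $\D$ carries the $L^1$ distance. The initial condition satisfies
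\begin{equation}\label{hyp0}
\rho_0\in\D,\qquad \int E(\rho_0)<+\infty.
\end{equation}

The pressure is $P(s):=sE'(s)-E(s)$, with $P(0):=0$. Convexity gives
$0\le P(s)\le E(2s)-2E(s)$, so $P$ is continuous on $\R_+$. Since
$P'(s)=sE''(s)$, it is increasing and
\begin{equation}\label{inverse}
|a-a'|\le\eps+c_\eps^{-1}|P(a)-P(a')|\quad\text{for all }a,a'\ge0,\ \eps>0.
\end{equation}

By a weak solution of \eqref{pde} we mean a weakly continuous curve
$\rho:\R_+\to\PT$ such that $\rho(t)\in\D$ for a.e.\ $t$,
$P(\rho)\in L^1(Q_T)$ for all $T$, and
\begin{equation}\label{weak}
\int_0^{+\infty}\!\!\int\big(\rho\,\partial_t\phi+P(\rho)\Delta\phi
+\rho V[\rho]\cdot\nabla\phi\big)=-\int\rho_0\,\phi(0,\cdot)
\end{equation}
for all $\phi\in C^2_c([0,+\infty)\times\T^d)$.

\begin{thm}\label{main}
Under assumptions \eqref{hypE}-\eqref{hypV}-\eqref{hyp0}, problem \eqref{pde}
has a weak solution.
\end{thm}

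In the next statement, $W_2$ is the quadratic Wasserstein distance.

\begin{cor}[{\cite[Theorem 2.1]{cl}}]\label{potential}
Let $E$ be continuous on $\R_+$ and $C^2$ on $(0,+\infty)$, with $E(0)=0$ and
$E''(s)\ge s^{m-2}/C$ for some $m\ge1$ and $C>0$. Let
$U:\PT\to W^{1,\infty}(\T^d)$ satisfy, for all $\rho,\nu\in\PT$,
\[
\|\nabla U[\rho]\|_{L^\infty}\le C,\qquad
\|\nabla U[\rho]-\nabla U[\nu]\|_{L^\infty}\le CW_2(\rho,\nu).
\]
If \eqref{hyp0} holds, then
$\partial_t\rho=\dive(\rho\nabla(E'(\rho)+U[\rho]))$ has a weak solution
starting from $\rho_0$.
\end{cor}

Indeed, $c_\eps\ge\eps^{m-1}/C$, and $V:=-\nabla U$ satisfies \eqref{hypV}
because convergence in $L^1$ implies convergence for $W_2$. The remaining
hypotheses of \cite{cl} (namely $P(s)\le C(1+s^m)$, $0\le U[\rho]\in
W^{2,\infty}$ and a uniform upper bound on $\Delta U[\rho]$) are not needed.

\smallskip

We now describe the scheme. For $h=1/n$, cut $\T^d$ into $n^d$ cubes of side
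$h$. A \emph{step function} is a function which is constant on each cube, and
$\Pi_hf$ is the step function with the same averages as $f$ on the cubes. The
operators $\Pi_h$ are contractions of $L^1$ and converge strongly to the
identity. The letter $e$ always ranges over the $2d$ vectors
$\pm e_1,\dots,\pm e_d$. We set
\[
D_ef:=\frac{f(\cdot+he)-f}{h},\qquad
\Delta_hf:=\frac1h\sum_eD_ef=-\frac12\sum_eD_{-e}D_ef,
\]
and note that $\int gD_{-e}f=\int fD_eg$. We look for a step function
$u(t)=u_h(t)$ solving the ODE
\begin{equation}\label{ode}
\partial_tu=\Delta_hP(u)+\sum_eD_{-e}(b_eu),\qquad u(0)=(1-h)\Pi_h\rho_0+h,
\end{equation}
where $b_e:=(e\cdot v_h)_+$ and $v_h:=\Pi_hV[u]$. Thus $0\le b_e\le K$ and
$\sum_eb_ee=v_h$. In weak form, \eqref{ode} reads
\begin{equation}\label{odeweak}
\int\phi\,\partial_tu=\sum_e\int\Big(b_eu-\frac12D_eP(u)\Big)D_e\phi
\quad\text{for all }\phi\in L^\infty(\T^d).
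\end{equation}

\section{Existence proof}\label{sec-proof}

We first solve \eqref{ode} and estimate its solution, then prove strong
convergence as $h\to0$, and finally identify the limit. Constants denoted by
$C_T$ may depend on $T$ and on the data, but not on $h$.

\subsection{A priori estimates}\label{sec-est}

The right-hand side of \eqref{ode} is a continuous function of the positive
step density $u$, and it has mean zero. Peano's theorem gives a maximal
solution among positive step densities. On a cube where $u(t)$ is minimal we
have $\Delta_hP(u)\ge0$, hence $\partial_tu\ge-2dKu/h$. The locally Lipschitz
function $\mu(t):=\min u(t)$ therefore satisfies $\mu'\ge-2dK\mu/h$ a.e., so
that $\mu(t)\ge he^{-2dKt/h}$. On bounded time intervals $u$ thus stays in a
compact set of positive step densities, and the solution is global.

\smallskip

For $a,a'>0$, the mean value theorem gives $\theta$ between $a$ and $a'$ with
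\[
P(a')-P(a)=\int_a^{a'}sE''(s)\,ds=\theta\,(E'(a')-E'(a)).
\]
Moreover $\theta\le a+a'$ and $(\theta-a)(E'(a')-E'(a))\ge0$. With $a=u(x)$ and
$a'=u(x+he)$, this yields
\[
u\,D_eE'(u)\le D_eP(u),\qquad
D_eP(u)\,D_eE'(u)\ge\frac{|D_eP(u)|^2}{u+u(\cdot+he)}.
\]
Let $I_e(t)$ be the integral of the last quotient. Since $u$ has mass one, the
Cauchy-Schwarz inequality gives $\|D_eP(u)\|_{L^1}\le\sqrt{2I_e}$. Taking
$\phi=E'(u)$ in \eqref{odeweak} and using $0\le b_e\le K$, we get
\begin{equation}\label{energy}
\frac{d}{dt}\int E(u)\le\sum_e\Big(K\sqrt{2I_e}-\frac12I_e\Big)
\le4dK^2-\frac14\sum_eI_e .
\end{equation}
By Jensen's inequality, $\int E(u(T))\ge E(1)$ and
$\int E(u(0))\le\int E(\rho_0)$. Hence $\sum_e\int_0^TI_e\,dt\le C_T$, and so
\begin{equation}\label{G}
\int_0^TG(t)^2\,dt\le C_T,\qquad\text{where }
G(t):=\sum_e\|D_eP(u(t))\|_{L^1}.
\end{equation}

This bound gives regularity both in time and in space. If $\phi$ is
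$1$-Lipschitz, then $|\frac{d}{dt}\int\phi u|\le2dK+G/2$ by \eqref{odeweak},
whence
\begin{equation}\label{time}
\sup_{\operatorname{Lip}\phi\le1}\int\phi\,(u(t)-u(s))\le C_T\sqrt{|t-s|}
\quad\text{for }s,t\in[0,T].
\end{equation}
Next, a step function $f$ satisfies
$\|f(\cdot+re)-f\|_{L^1}=r\|D_ef\|_{L^1}$ for $0\le r\le h$, because a fraction
$r/h$ of each cube is shifted into the adjacent one. Any translation is a
composition of such shifts, so the triangle inequality gives
\begin{equation}\label{space}
\int|P(u(t,x))-P(u(t,x-z))|\,dx\le|z|\,G(t)\quad\text{for all }z\in\R^d.
\end{equation}

\subsection{Strong convergence by mollification}\label{sec-strong}

The distance on the left of \eqref{time} metrizes weak convergence on the
compact set $\PT$. By Ascoli's theorem there is a weakly continuous curve
$\rho:\R_+\to\PT$ such that, along a subsequence,
$u_h(t)\rightharpoonup\rho(t)$ for every $t\ge0$.

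Fix $\delta\in(0,1/2)$ and a continuous probability density $\eta$ on $\T^d$
supported in $\{|z|\le\delta\}$. Set $M:=\max\eta$ and
\[
\omega_h(t,x):=\int|P(u_h(t,x))-P(u_h(t,x-z))|\,\eta(z)\,dz.
\]
By \eqref{G} and \eqref{space}, $\|\omega_h\|_{L^1(Q_T)}\le C_T\delta$, with
$C_T$ independent of $\delta$. We claim that, pointwise and for every $\eps>0$,
\begin{align}
|u_h-\eta\star u_h|&\le\eps+c_\eps^{-1}\omega_h,\label{key1}\\
P(u_h)&\le P(2M)+2\omega_h.\label{key2}
\end{align}
The first inequality is \eqref{inverse} integrated against $\eta$. For the
second, note that $\eta\star u_h\le M$. By Markov's inequality, the set of $z$
such that $u_h(t,x-z)\le2M$ has measure at least $1/2$ for $\eta(z)dz$. On this
set, the absolute value in the definition of $\omega_h$ is at least
$(P(u_h(t,x))-P(2M))_+$, and \eqref{key2} follows.

\smallskip

The functions $\eta\star u_h$ are bounded by $M$ and converge pointwise to
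$\eta\star\rho$, so they converge in $L^1(Q_T)$. Thus \eqref{key1} gives
\[
\limsup_{h,h'\to0}\|u_h-u_{h'}\|_{L^1(Q_T)}
\le2\eps T+2c_\eps^{-1}C_T\delta .
\]
Letting $\delta\to0$ and then $\eps\to0$, we see that $(u_h)$ is a Cauchy
sequence in $L^1(Q_T)$ for every $T$. After a further extraction, $u_h$
converges a.e., and $u_h(t)$ converges in $L^1(\T^d)$ for a.e.\ $t$. For such
$t$ the limit is $\rho(t)$, which therefore belongs to $\D$.

By \eqref{key2}, $\int_{Q_T}(P(u_h)-P(2M))_+\le2C_T\delta$, where $\delta$ is
arbitrarily small and $M$ does not depend on $h$. In other words, $(P(u_h))$ is
uniformly integrable on $Q_T$. By Vitali's theorem, we conclude that
\begin{equation}\label{strong}
u_h\to\rho\quad\text{and}\quad P(u_h)\to P(\rho)
\quad\text{in }L^1(Q_T),\text{ for every }T.
\end{equation}

\subsection{Passing to the limit in the scheme}\label{sec-limit}

For a.e.\ $t$, the continuity of $V$ gives
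\begin{equation}\label{drift}
V[u_h(t)]\to V[\rho(t)]\quad\text{in }L^1(\T^d),
\end{equation}
and then $v_h(t)=\Pi_hV[u_h(t)]$ has the same limit. Since $|v_h|\le K$, it
follows that $v_h\to V[\rho]$ weakly-$*$ in $L^\infty(Q_T)$.

Let $\phi\in C_c^2([0,+\infty)\times\T^d)$. Multiplying \eqref{ode} by $\phi$
and integrating, we find
\[
\int_0^{+\infty}\!\!\int\Big(u_h\,\partial_t\phi+P(u_h)\Delta_h\phi
+u_h\sum_eb_eD_e\phi\Big)=-\int u_h(0)\,\phi(0,\cdot).
\]
Here $\Delta_h\phi\to\Delta\phi$ and
$\sum_eb_eD_e\phi-v_h\cdot\nabla\phi\to0$ uniformly, while $u_h(0)\to\rho_0$ in
$L^1$. With \eqref{strong} and the weak-$*$ convergence of $v_h$, every term
passes to the limit and we obtain \eqref{weak}. Theorem \ref{main} is proved.
\qed

\section{Extension to systems}\label{sec-systems}

For $l$ species $\rho=(\rho_1,\dots,\rho_l)$, with energies $E_i$ and pressures
$P_i$, consider
\begin{equation}\label{system}
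\partial_t\rho_i=\Delta P_i(\rho_i)-\dive(\rho_iV_i[\rho]),\qquad
\rho_i|_{t=0}=\rho_{i,0},\qquad i=1,\dots,l.
\end{equation}
Weak solutions are defined componentwise, as in \eqref{weak}.

\begin{thm}\label{mainsystem}
Suppose that each pair $(E_i,\rho_{i,0})$ is as in Theorem \ref{main}, and that
each $V_i:\D^l\to L^1(\T^d,\R^d)$ is continuous with
$\|V_i[\rho]\|_{L^\infty}\le K$. Then \eqref{system} has a weak solution.
\end{thm}

\begin{proof}
Write \eqref{ode} for each component of $u=(u_1,\dots,u_l)$, with
$b_{i,e}:=(e\cdot\Pi_hV_i[u])_+$. This is again an ODE with a continuous
right-hand side. Once Peano's theorem has been applied, sections \ref{sec-est}
and \ref{sec-strong} use nothing about the drift except
$0\le b_{i,e}\le K$, so they apply to each component separately. Along a common
subsequence, $u_h(t)\to\rho(t)$ in $L^1(\T^d)^l$ for a.e.\ $t$. This gives
\eqref{drift} for each $V_i$, and section \ref{sec-limit} applies to each
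equation.
\end{proof}

As for Corollary \ref{potential}, the choice $V_i=-\nabla U_i$ gives
\cite[Theorem 4.1]{cl}.

\section{The nonpotential case in $L^2$}\label{sec-nonpot}

Theorem \ref{mainsystem} already allows nonpotential drifts. However, in
\cite[Theorems 5.3 and 5.4]{cl} the drift is only defined on square integrable
densities, and the pressure is required to lie in $L^2((0,T),H^1)$. Both
theorems are contained in the following one. The additional estimate in its
proof is the discrete form of one used in \cite[Section 5]{cl}.

\begin{thm}\label{L2}
For $i=1,\dots,l$, let $P_i=F_i'$, where $F_i\in C^2(\R_+)$,
$F_i(0)=F_i'(0)=0$, and $F_i''$ is nondecreasing and positive on $(0,+\infty)$.
Let $\rho_{i,0}\in\D$ with $F_i(\rho_{i,0})\in L^1$. Assume that $V_i$ is
defined on $(\D\cap L^2)^l$, is continuous from the $H^{-1}$ norm to the $L^2$
norm, and satisfies $\|V_i[\rho]\|_{L^\infty}\le K$. Then \eqref{system} has a
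weak solution such that, for every $T$,
\[
\rho_i\in L^\infty((0,T),L^2(\T^d)),\qquad
P_i(\rho_i)\in L^2((0,T),H^1(\T^d)).
\]
\end{thm}

\begin{proof}
We omit the index $i$. Set $E(s):=s\int_1^sP(r)r^{-2}dr$. Since $P(r)=O(r)$
near $0$, $E$ extends continuously by $E(0)=0$. Its pressure is $P$, and
$sE''(s)=F''(s)$, which gives \eqref{hypE}. On $[1,+\infty)$ we have
$E''\le F''$ and $F''\ge F''(1)>0$, so that $E(s)\le F(s)+C(1+s)$ and
$s^2\le C(1+F(s))$ on $\R_+$. In particular \eqref{hyp0} holds. The drift is
continuous on step densities, so the previous proof applies as soon as
\eqref{drift} is justified.

Taking $\phi=P(u)$ in \eqref{odeweak} and using Young's inequality, we get
\[
\frac{d}{dt}\int F(u)+\frac14\sum_e\int|D_eP(u)|^2\le2dK^2\int u^2
\le C\Big(1+\int F(u)\Big).
\]
Since $\int F(u(0))\le\int F(\rho_0)$ by Jensen's inequality, Gronwall's lemma
bounds $u_h$ in $L^\infty((0,T),L^2)$ and $D_eP(u_h)$ in $L^2(Q_T)$. For a.e.\
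$t$, $u_h(t)$ therefore converges to $\rho(t)$ weakly in $L^2$, hence strongly
in $H^{-1}$. This proves \eqref{drift}, so $\rho$ is a weak solution.

The two bounds pass to the limit by \eqref{strong}, and give
$\rho\in L^\infty((0,T),L^2)$ and $\nabla P(\rho)\in L^2(Q_T)$. Finally,
$P(\rho(t))\le P(2)$ on at least half of the torus, so Poincar\'e's inequality
yields $\|P(\rho(t))\|_{L^2}\le P(2)+C\|\nabla P(\rho(t))\|_{L^2}$.
\end{proof}

For these solutions one may integrate the pressure term by parts in
\eqref{weak}. By density one may then use any $\phi\in C^1([0,T]\times\T^d)$
with $\phi(T,\cdot)=0$, which is the formulation adopted in
\cite[Section 5]{cl}.

\section{A remark on uniqueness}\label{sec-uniq}

We do not revisit the uniqueness theorem \cite[Theorem 6.1]{cl}, which is
independent of the existence theory. It concerns solutions whose velocity is
integrable in time with values in $L^2(\rho(t))$, and we point out that our
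solutions have this property. For $\xi\in C^1_c(Q_T)$, the Cauchy-Schwarz
inequality and the bound on $\int_0^TI_e\,dt$ give
\[
\Big|\int_{Q_T}P(u_h)D_{-e}\xi\Big|^2=\Big|\int_{Q_T}\xi\,D_eP(u_h)\Big|^2
\le C_T\int_{Q_T}\xi^2\,\big(u_h+u_h(\cdot+he)\big).
\]
By \eqref{strong}, we deduce that
$|\int_{Q_T}P(\rho)\,e\cdot\nabla\xi|^2\le2C_T\int_{Q_T}\xi^2\rho$. The Riesz
representation theorem then shows that $\nabla P(\rho)=\rho w$ with
$\int_{Q_T}\rho|w|^2<+\infty$. The field $w$ is what is usually meant by
$\nabla E'(\rho)$, and since $V$ is bounded, the velocity $V[\rho]-w$ belongs
to $L^2(Q_T,\rho\,dx\,dt)$.

\begin{thebibliography}{99}

\bibitem{acm} B. Andreianov, C. Canc\`es, A. Moussa, \emph{A nonlinear time
compactness result and applications to discretization of degenerate
parabolic-elliptic PDEs}, J. Funct. Anal. 273 (2017), 3633--3670.

\bibitem{bcms} R. Bailo, J. A. Carrillo, H. Murakawa, M. Schmidtchen,
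\emph{Convergence of a fully discrete and energy-dissipating finite-volume
scheme for aggregation-diffusion equations}, Math. Models Methods Appl. Sci. 30
(2020), 2487--2522.

\bibitem{bcf} M. Bessemoulin-Chatard, F. Filbet, \emph{A finite volume scheme
for nonlinear degenerate parabolic equations}, SIAM J. Sci. Comput. 34 (2012),
B559--B583.

\bibitem{cg} C. Canc\`es, C. Guichard, \emph{Numerical analysis of a robust
free energy diminishing finite volume scheme for parabolic equations with
gradient structure}, Found. Comput. Math. 17 (2017), 1525--1584.

\bibitem{cl} G. Carlier, M. Laborde, \emph{On systems of continuity equations
with nonlinear diffusion and nonlocal drifts}, arXiv:1505.01304 (2015).

\bibitem{split} G. Carlier, M. Laborde, \emph{A splitting method for nonlinear
diffusions with nonlocal, nonpotential drifts}, Nonlinear Anal. 150 (2017),
1--18.

\bibitem{cch} J. A. Carrillo, A. Chertock, Y. Huang, \emph{A finite-volume
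method for nonlinear nonlocal equations with a gradient flow structure},
Commun. Comput. Phys. 17 (2015), 233--258.

\bibitem{dff} M. Di Francesco, S. Fagioli, \emph{Measure solutions for
non-local interaction PDEs with two species}, Nonlinearity 26 (2013),
2777--2808.

\bibitem{dj} M. Dus, A. J\"ungel, \emph{A review of compactness methods for
cross-diffusion systems seen as Wasserstein gradient flows}, arXiv:2604.01819
(2026).

\bibitem{egh} R. Eymard, T. Gallou\"et, R. Herbin, \emph{Finite volume
methods}, Handbook of Numerical Analysis, vol. VII, North-Holland, 2000,
713--1020.

\bibitem{gc} D. G\'omez-Castro, \emph{Convergence of a finite-volume scheme for
aggregation-diffusion equations with saturation}, arXiv:2507.11132 (2025).

\bibitem{jko} R. Jordan, D. Kinderlehrer, F. Otto, \emph{The variational
formulation of the Fokker-Planck equation}, SIAM J. Math. Anal. 29 (1998),
1--17.

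\bibitem{kr} S. N. Kruzhkov, \emph{Results concerning the nature of the
continuity of solutions of parabolic equations and some of their applications},
Math. Notes 6 (1969), 517--523.

\bibitem{laborde} M. Laborde, \emph{On some non linear evolution systems which
are perturbations of Wasserstein gradient flows}, arXiv:1506.00126 (2015).

\bibitem{mms} D. Matthes, R. J. McCann, G. Savar\'e, \emph{A family of
nonlinear fourth order equations of gradient flow type}, Comm. Partial
Differential Equations 34 (2009), 1352--1397.

\bibitem{moussa} A. Moussa, \emph{Some variants of the classical Aubin-Lions
lemma}, J. Evol. Equ. 16 (2016), 65--93.

\bibitem{rs} R. Rossi, G. Savar\'e, \emph{Tightness, integral equicontinuity
and compactness for evolution problems in Banach spaces}, Ann. Sc. Norm. Super.
Pisa Cl. Sci. (5) 2 (2003), 395--431.

\end{thebibliography}

\end{document}
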